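\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\def\R{\mathbb{R}}
\def\D{\mathcal{D}}
\def\E{\mathcal{E}}
\def\N{\mathcal{N}}
\def\S{\mathcal{S}}
\def\dist{\operatorname{dist}}
\def\supp{\operatorname{supp}}
\def\Lip{\operatorname{Lip}}
\def\eps{\varepsilon}

\begin{document}

\title[Almost reflectionless measures]{Almost reflectionless measures and Wolff potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $T$ be an $s$-dimensional Calder\'on-Zygmund operator with an odd homogeneous kernel. We prove that $T$ is unbounded on every non-trivial $s$-dimensional measure if and only if every measure on which $T$ is bounded satisfies a Wolff potential estimate with a fixed finite exponent. We also characterize this property in terms of reflectionless and almost reflectionless measures, which turns the reduction of Jaye and Nazarov into an equivalence. The results hold for every kernel, in every dimension and codimension. As an application, we show that the Eiderman-Nazarov-Volberg theorem fails for every Riesz transform of odd order greater than one.
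\end{abstract}

\maketitle

\section{Introduction}

Let $d\geq2$ and $0<s<d$. Consider a kernel $K$ on $\R^d\setminus\{0\}$ that is odd, homogeneous of degree $-s$, and H\"older continuous on the unit sphere, and let $T$ be the associated Calder\'on-Zygmund operator (CZO). For a measure $\mu$, put $D_\mu(x,r)=\mu(B(x,r))/r^s$. The measure is \emph{nice} if $D_\mu$ is bounded. It is \emph{good} if, in addition, the regularizations of $T$ are uniformly bounded in $L^2(\mu)$. This paper concerns the following property of $T$:
\begin{equation}\tag{$\dagger$}
\textit{the only good measure with }\mathcal H^s(\supp\mu)<\infty\textit{ is }\mu=0.
\end{equation}

The $s$-Riesz transform, with kernel $x/|x|^{s+1}$, is conjectured to have this property whenever $s\notin\mathbb Z$. Prat \cite{Pra} proved this for $s<1$, and Eiderman, Nazarov and Volberg \cite{ENV} for $s>d-1$. Under a lower density assumption it holds for all $s\notin\mathbb Z$, by a theorem of Vihtil\"a \cite{Vih}. For the corresponding problem on Ahlfors-David regular measures of integer dimension, see the recent preprint \cite{OA}.

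The conjecture has a quantitative companion, which involves the Wolff potentials
$$\mathbb W_p(\mu)(x)=\int_0^\infty D_\mu(x,r)^p\,\frac{dr}r .$$
Mateu, Prat and Verdera \cite{MPV} conjectured that, for the Riesz transform of non-integer dimension, a finite good measure satisfies $\int\mathbb W_2(\mu)\,d\mu\leq C\mu(\R^d)$, and they proved this for $s<1$. For $s>d-1$, the passage from ($\dagger$) to such an estimate took three further papers. Jaye, Nazarov and Volberg \cite{JNV} obtained an exponential potential, Jaye and Nazarov \cite{JN2} obtained $\mathbb W_p$ for some large $p$, and Jaye, Nazarov, Reguera and Tolsa \cite{JNRT} reached $p=2$. Each of these uses the maximum principle for the fractional Laplacian.

For a general kernel, the known results assume that there is no non-trivial \emph{reflectionless} measure, that is, no measure $\mu\ne0$ whose transform is constant on $\supp\mu$ in a weak sense. This assumption implies ($\dagger$), by \cite[Theorem 1.1]{JN}. It also implies a $\mathbb W_p$ estimate for some $p$, by the main non-integer result of \cite{JN2}. The question of a converse is raised in \cite{JN}. We show that these two conclusions are equivalent to one another, and we identify the exact obstruction to both.

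\begin{thm}\label{main}
For every CZO $T$, the following statements are equivalent.
\begin{enumerate}
\item $T$ has property \textup{($\dagger$)}.
\item Both of the following hold.
\begin{enumerate}
\item Every good reflectionless measure $\mu$ satisfies $\lim_{r\to0}D_\mu(x,r)=0$ for $\mu$-almost every $x$.
\item For each $\delta>0$ there is $c(\delta)>0$ such that
$$\int|T\nu|^2\,d\nu\geq c(\delta)\,\nu\bigl(\{x:\sup\nolimits_{r>0}D_\nu(x,r)>\delta\}\bigr)$$
whenever $\nu$ has a bounded compactly supported density and $D_\nu\leq1$.
\end{enumerate}
\item There are $p,C<\infty$ such that every finite $\Lambda$-good measure $\mu$ satisfies
$$\int\mathbb W_p(\mu)\,d\mu\leq C\Lambda^p\mu(\R^d).$$
\end{enumerate}
\end{thm}

We call a sequence of measures that violates (2b) \emph{almost reflectionless}. Thus ($\dagger$) can fail for only two reasons: a reflectionless measure of positive upper density, or an almost reflectionless sequence.

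The implication (1)$\Rightarrow$(3) is the principal content of the theorem. It says that any proof of ($\dagger$), for any kernel and by any method, gives a power bound for the densities of all good measures. In particular, the qualitative conjecture for the Riesz transform is equivalent, for each $s$ and $d$, to the Mateu-Prat-Verdera conjecture with $2$ replaced by some finite exponent. It also shows that ($\dagger$) extends automatically to sets that are logarithmically larger than $s$-dimensional.

\begin{cor}\label{cover}
Suppose that $T$ has property \textup{($\dagger$)}. There is $\gamma>0$ such that a compact set which meets $O(2^{ks}k^\gamma)$ dyadic cubes of side $2^{-k}$, as $k\to\infty$, supports no non-trivial good measure.
\end{cor}

The necessity of (2b) gives a short route to counterexamples.

\begin{thm}\label{higher}
Let $s\notin\mathbb Z$. If the restriction of $K$ to $\mathbb S^{d-1}$ is orthogonal to all polynomials of degree less than $d-s+2$, then \textup{($\dagger$)} fails.
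\end{thm}

The Riesz transform of odd order $N$ has components $Y(x)/|x|^{s+N}$, where $Y$ runs over a basis of the homogeneous harmonic polynomials of degree $N$. For $s\in(d-1,d)$, Theorem \ref{higher} and \cite{ENV} show that it has property ($\dagger$) if and only if $N=1$.

Two limitations should be stated. We do not decide whether the Riesz transform has property ($\dagger$) when $1<s<d-1$. Also, our exponent $p$ comes from a compactness argument, and we do not obtain $p=2$.

The proof of Theorem \ref{main} has three parts. In Section \ref{gluesec} we glue an almost reflectionless sequence into a counterexample to ($\dagger$). The prototype is the construction in \cite{JN3}, which iterates a disc for the kernel $\bar z/z^2$. In Sections \ref{valleysec} and \ref{countsec} we show that a typical point of a good measure has boundedly many scales of density above a given level. This uses an almost orthogonal decomposition at scales of low density, an idea from \cite{ENV}, and the oscillation coefficients of \cite{JN}. In Section \ref{powersec} we apply that bound to regularized pieces of the measure and obtain a recursion between density levels, which yields the power law. Random lattices and regularization at a Lipschitz scale are techniques of Nazarov, Treil and Volberg; see \cite{NTV,Tol}.

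\section{Notation}

Write $K(x)=\Omega(x)/|x|^{s+1}$, where $\Omega:\R^d\to\R^{d'}$ is odd and homogeneous of degree one. On the unit sphere, $|\Omega|\leq1$ and $\Omega$ is H\"older continuous of order $\alpha\in(0,1]$. For $r\geq0$ put $K_r(x)=\Omega(x)/\max(r,|x|)^{s+1}$.

Measures are non-negative, locally finite and Borel. Balls are open. For a finite measure $\mu$, let $T_r\mu=K_r*\mu$ and $T_*\mu=\sup_{r>0}|T_r\mu|$. If $\mu$ has a bounded compactly supported density, then $T\mu=T_0\mu$ is defined everywhere. A measure $\mu$ is \emph{$\Lambda$-nice} if $D_\mu\leq\Lambda$. It is \emph{$\Lambda$-good} if also the operators $f\mapsto K_r*(f\mu)$, $r>0$, have norm at most $\Lambda$ in $L^2(\mu)$. In that case $\mu/\Lambda$ is $1$-good. Put
$$P_\mu(x,r)=\int\frac{r^\alpha\,d\mu(y)}{(r+|x-y|)^{s+\alpha}},\qquad D_\mu(Q)=\frac{\mu(Q)}{\ell(Q)^s},$$
where $\ell(Q)$ is the side length of the cube $Q$. A cube is \emph{$\delta$-dense} if $D_\mu(Q)>\delta$. We drop the subscript $\mu$ when it is clear. The centered maximal operator $M_\mu$ is bounded in $L^2(\mu)$, with a norm depending only on $d$.

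The constants $C$, $c$, and those implicit in $\lesssim$, depend only on $T$, unless another dependence is shown. Fix $a=2^b\geq64d$ with $b\in\mathbb N$. A radius $r$ is \emph{doubling} for $x$ if
$$0<\mu(B(x,ar))\leq a^{3d}\mu(B(x,r/a)).$$

The standard lattice of half open dyadic cubes is $\D$, and $Q_k(x)\in\D$ is the cube of side $2^k$ containing $x$. The random lattice $\D_\omega$ is obtained by shifting the cubes of side $2^k$ by $\sum_{i<k}2^i\omega_i$, where the $\omega_i$ are independent and uniform on $\{0,1\}^d$. Each generation is a uniformly shifted grid. So the cube of $\D_\omega$ of side $r$ containing $x$ lies in $B(x,ar)$, and it contains $x+[-r/a,r/a]^d$ with probability at least $31/32$.

\section{A primer on good measures}

For $r\geq0$ we have $|K_r(x)|\leq\max(r,|x|)^{-s}$, and
\begin{equation}\label{holder}
|K_r(x)-K_r(x')|\lesssim\frac{|x-x'|^\alpha}{(r+|x|)^{s+\alpha}}\quad\text{if }|x-x'|\leq\frac{r+|x|}2 .
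\end{equation}
The following consequences will be used freely. First,
\begin{equation}\label{poisson}
D(x,r)\lesssim P(x,r)\lesssim\sum_{j\geq0}2^{-\alpha j}D(x,2^jr).
\end{equation}
Next, if $|x-x'|\leq Ar$ and $r/A\leq r'\leq Ar$, then
$$P(x',r')+|T_{r'}\mu(x')-T_r\mu(x)|\leq C(A)P(x,r).$$
Finally, for $r<R$ the kernel $K_r-K_R$ vanishes outside $B(0,R)$, and
\begin{equation}\label{trunc}
|T_r\mu(x)-T_R\mu(x)|\lesssim\sum_{j\geq0:\,2^jr<2R}D(x,2^jr).
\end{equation}

We recall some facts from \cite[Sections 3--5]{JN}. If $\mu$ is $\Lambda$-good, then the regularized operators converge weakly to an antisymmetric operator $T_\mu$ of norm at most $\Lambda$ in $L^2(\mu)$. Goodness, with the same constant, passes to smaller measures, to weak limits, and to the rescalings $r^{-s}\mu(x+r\,\cdot)$. For a compactly supported Lipschitz function $\psi$ with $\int\psi\,d\mu=0$, the pairing $\langle T_\mu1,\psi\rangle_\mu$ is the limit of $\langle T_\mu\chi_{B(0,R)},\psi\rangle_\mu$ as $R\to\infty$. A good measure is \emph{reflectionless} if all these pairings vanish.

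For an integer $L>10\sqrt d$, call a cube $Q\in\D$ with center $x_Q$ \emph{$L$-active} if $|\langle T_\mu1,\psi\rangle_\mu|>\ell(Q)^s/L$ for some $\psi$ with compact support in $B(x_Q,L\ell(Q))$, $\int\psi\,d\mu=0$, and $\|\psi\|_{\Lip}<1/\ell(Q)$. The two parts of the next lemma are Lemma 5.1 (applied to $T_\mu1$) and Lemma 4.4 of \cite{JN}.

\begin{lem}\label{JN}
\textup{(i)} If $\mu$ is finite and $1$-good, then $\sum\mu(Q)\leq C(L)\mu(\R^d)$, where the sum is over the $L$-active cubes.

\textup{(ii)} Suppose that $1$-good measures $\mu_j$ converge weakly to $\mu$, that $L_j\to\infty$, and that $[0,1)^d$ is not $L_j$-active for $\mu_j$. Then $\mu$ is reflectionless.
\end{lem}

We need the following case of the non-homogeneous $T1$ theorem \cite{NTV}; see also \cite[Chapter 9]{Tol}.

\begin{thm}\label{T1}
Let $\nu$ be finite and $\lambda$-nice. Suppose that
$$\int_{B(z,R)}|T_\eps\nu-T_R\nu|\,d\nu\leq\lambda\,\nu(B(z,4R))$$
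for all $z\in\R^d$ and $0<\eps<R$. Then $\nu$ is $C\lambda$-good.
\end{thm}

Indeed, $T_\eps\nu$ oscillates by $O(\lambda)$ on any ball of radius at most $\eps$. So the hypothesis places the functions $T_\eps\nu$ uniformly in the space $BMO^1_\rho(\nu)$ of \cite{NTV}, for a fixed $\rho>1$. Weak boundedness is automatic for an odd kernel.

The next two lemmas are variants of standard results, and are proved in the appendix. The first goes back to David and Mattila \cite{DM}.

\begin{lem}\label{cotlar}
If $\nu$ is $1$-nice and has a bounded compactly supported density, then $T_*\nu\leq C+CM_\nu(T\nu)$ on $\supp\nu$.
\end{lem}

\begin{lem}[Regularization]\label{reg}
Let $\mu$ be finite, let $E\neq\varnothing$, and let $\rho:E\to[0,\infty)$. Suppose that
$$D_\mu(x,r)\leq\lambda\quad\text{and}\quad|T_r\mu(x)-T_R\mu(x)|\leq\lambda\qquad(x\in E,\ \rho(x)<r<R).$$
Put $\Phi(y)=\inf_{x\in E}(\rho(x)+|y-x|)$. Let $\sigma_y$ be normalized Lebesgue measure on $B(y,\Phi(y)/4)$, or the unit mass at $y$ if $\Phi(y)=0$. Then $\nu=\int\sigma_y\,d\mu(y)$ is $C\lambda$-good.
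\end{lem}

We end the section by comparing balls with cubes.

\begin{lem}\label{balls}
\textup{(i)} If $\varphi\geq0$ is non-decreasing, then
$$\int\varphi(D(x,2^k))\,d\mu(x)\leq3^d\sum_{Q\in\D:\,\ell(Q)=2^k}\varphi(3^dD(Q))\,\mu(Q).$$

\textup{(ii)} If $D(Q_k(x))\to0$ as $k\to-\infty$ on a Borel set $F$, then $D(x,r)\to0$ as $r\to0$ for $\mu$-almost every $x\in F$.
\end{lem}

\begin{proof}
Let $Q^*$ be the heaviest of the $3^d$ cubes of side $2^k$ that make up $3Q$. Then $D(x,2^k)\leq3^dD(Q^*)$ on $Q$, and $\mu(Q)\leq\mu(Q^*)$. Each cube occurs as $Q^*$ at most $3^d$ times. This proves (i).

For (ii), Egorov's theorem lets us assume that the convergence is uniform on $F$. Then the densities of $\mu|_F$ tend to zero everywhere, and the Besicovitch density theorem gives the claim.
\end{proof}

\section{The Gluing Lemma}\label{gluesec}

We shall use the standard comparisons between densities and Hausdorff measure \cite[Theorem 6.9]{Mat}. If (3) holds and $\mu$ is good with $\mathcal H^s(\supp\mu)<\infty$, then $\mu$ is finite and has zero density almost everywhere. Hence $\mu=0$, and (3) implies (1). If a good measure has positive upper density on a set of positive measure, then that set contains a compact set $F$ with $\mu(F)>0$ and $\mathcal H^s(F)<\infty$. The measure $\mu|_F$ violates ($\dagger$). So (1) implies (2a).

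\begin{prop}[The Gluing Lemma]\label{glue}
If \textup{(2b)} fails, then \textup{($\dagger$)} fails.
\end{prop}

\begin{proof}
For some $\delta>0$ there are measures $\nu_k$ as in (2b) with
$$\int|T\nu_k|^2d\nu_k<2^{-k}\nu_k(G_k),\qquad G_k=\{x:\sup\nolimits_rD_{\nu_k}(x,r)>\delta\}.$$
This property is invariant under rescaling, so we may take the $\nu_k$ to be probability measures. Repeat $\nu_k$ exactly $\lceil1/\nu_k(G_k)\rceil$ times, and relabel. Then
\begin{equation}\label{sums}
\sum_j\nu_j(G_j)=\infty,\qquad\sum_j\int|T\nu_j|^2d\nu_j<\infty .
\end{equation}
Let $\xi_j$ be independent random points with laws $\nu_j$.

\emph{The construction.} We define random points $X_j$ whose laws $\mu_j$ have bounded compactly supported densities. Put $X_1=\xi_1$ and $t_1=1$. Given $X_{j-1}$, take a grid of small mesh $h$. If $Q$ is the cube of the grid containing $X_{j-1}$, set
$$t_j=\mu_{j-1}(Q)^{1/s},\qquad X_j=x_Q+t_j\xi_j .$$
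So $\mu_j$ is obtained by replacing each $\mu_{j-1}|_Q$ with a rescaled copy $\sigma_Q$ of $\nu_j$ of the same mass. Each copy is $1$-nice, and $T_r\sigma_Q(X_j)=T_{r/t_j}\nu_j(\xi_j)$.

Let $H$ bound the density of $\mu_{j-1}$. We claim that, for small $h$,
\begin{enumerate}
\item[(i)] $\supp\sigma_Q\subset B(x_Q,h/4)$ for every $Q$;
\item[(ii)] $\mu_j$ is $(2-2^{-j})$-nice;
\item[(iii)] $|T_r\mu_j(X_j)-T_r\mu_{j-1}(X_{j-1})-T_{r/t_j}\nu_j(\xi_j)|\leq2^{-j}$ for all $r>0$.
\end{enumerate}
Property (i) holds because $t_j\leq(Hh^d)^{1/s}=o(h)$. For (ii), a ball of radius $r\leq h/4$ meets at most one copy. For $r>h/4$ we have $\mu_j(B(z,r))\leq\mu_{j-1}(B(z,r+\sqrt d\,h))$. This is at most $CHr^d\leq r^s$ when $r\leq r_0$, for some $r_0$ independent of $h$. When $r>r_0$, it is at most $(2-2^{1-j})(1+\sqrt d\,h/r_0)^sr^s$. For (iii), the cubes within distance $4\sqrt d\,h$ of $Q$ contribute $O(Hh^{d-s})$. By \eqref{holder}, the others contribute $O(P_{\mu_{j-1}}(X_{j-1},h))$. Both quantities tend to zero uniformly as $h\to0$.

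We also separate the scales. The variable $t_j$ takes finitely many positive values. So, once $\mu_j$ is built, we can choose a number $\ell_j>0$, with $\ell_j\leq\ell_{j-1}/2$, such that
\begin{equation}\label{small}
|T_{r/t_j}\nu_j-T\nu_j|\leq2^{-j}\quad\text{and}\quad D_{\nu_j}(\cdot,r/t_j)\leq\delta\qquad(r\leq\ell_j).
\end{equation}
Here $\ell_0=\infty$. In choosing $h$ at step $j$, we require in addition that $\sqrt d\,h\leq2^{-j}\ell_{j-1}$ and $t_j^s\leq2^{-j}\ell_{j-1}^s$.

Then $X_j$ converges uniformly to a point $X$, with $|X-X_j|\leq\ell_j/2$. Let $\mu$ be the law of $X$. It is $2$-nice, and $T_r\mu(X)=\lim_jT_r\mu_j(X_j)$ for every $r>0$.

\emph{The maximal transform.} Let $\ell_j\leq r<\ell_{j-1}$. For $i>j$ we have $|T_{r/t_i}\nu_i|\leq(t_i/r)^s\leq2^{-i}$. Hence (iii) and \eqref{small} give
$$T_r\mu(X)=\sum_{i<j}T\nu_i(\xi_i)+T_{r/t_j}\nu_j(\xi_j)+O(1).$$
The vectors $T\nu_i(\xi_i)$ are independent. They have mean zero because $K$ is odd, and their variances are summable by \eqref{sums}. So their partial sums are almost surely bounded. By Lemma \ref{cotlar}, $T_*\nu_j(\xi_j)\leq C+g_j$, where $\sum_j\mathbb E\,g_j^2<\infty$. Thus $T_*\mu<\infty$ $\mu$-almost everywhere.

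\emph{The upper density.} By \eqref{sums} and the Borel-Cantelli lemma, almost surely $\xi_j\in G_j$ for infinitely many $j$. For such $j$ there is $r$ with $\mu_j(B(X_j,r))>\delta r^s$ and $\ell_j<r<t_j\delta^{-1/s}$; the lower bound for $r$ comes from \eqref{small}. Later steps move every point by at most $\ell_j/2$, so $\mu(B(X,2r))>\delta r^s$. Therefore $\mu$ has upper density at least $2^{-s}\delta$ almost everywhere.

Choose a compact set $F$ with $\mu(F)>0$ on which this holds and $T_*\mu$ is bounded. Then $\mathcal H^s(F)<\infty$. Lemma \ref{reg}, with $E=F$ and $\rho=0$, gives a good measure $\nu\geq\mu|_F$. So $\mu|_F$ is good, and ($\dagger$) fails.
\end{proof}

It remains to prove that (2) implies (3). \emph{In Sections \ref{valleysec}--\ref{powersec} we assume \textup{(2)}, and $\mu$ denotes a finite $1$-good measure.}

\section{Valleys}\label{valleysec}

\subsection{Radii of low density}
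Call $r\in2^{\mathbb Z}$ an \emph{$\eps$-low radius} for $x$ if $r$ is doubling for $x$ and $P(x,r)\leq\eps$.

For any measure $\sigma$, the ratio $\sigma(B(x,r))/r^d$ tends to zero only on a $\sigma$-null set. Since $a^{3d}>(4a^2)^d$, it follows that $\sigma$-almost every $x$ has arbitrarily small radii $r\in2^{\mathbb Z}$ with
\begin{equation}\label{strict}
\sigma(\overline{B(x,2ar)})<a^{3d}\sigma(B(x,r/2a)).
\end{equation}

\begin{lem}\label{low}
For $\eps,\tau>0$ there is $L$, independent of $\mu$, with the following property. If $Q\in\D$ is not $L$-active, then the points of $Q$ with no $\eps$-low radius in $[2^{-L}\ell(Q),\ell(Q)/2]$ have $\mu$-measure at most $\tau\ell(Q)^s$.
\end{lem}

\begin{proof}
Otherwise, after rescaling, there are counterexamples $\mu_j$ with $Q=[0,1)^d$ and $L_j\to\infty$. We may assume that they converge weakly to a measure $\sigma$. By Lemma \ref{JN}, $\sigma$ is reflectionless. By (2a) and \eqref{poisson}, $P_\sigma(x,r)\to0$ as $r\to0$ for $\sigma$-almost every $x$. So $\sigma$-almost every $x$ has a dyadic radius $r\leq1/2$ satisfying \eqref{strict} and $P_\sigma(x,r)<\eps$.

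The measures are uniformly nice, so $P_{\mu_j}(x,r)\to P_\sigma(x,r)$. Hence, for all large $j$, the radius $r$ is $\eps$-low for $\mu_j$ at every point of a fixed open neighborhood of $x$. Choose finitely many of these neighborhoods, whose union $U$ satisfies $\sigma(\overline Q\setminus U)<\tau$. The set $\overline Q\setminus U$ is compact, so $\mu_j(\overline Q\setminus U)<\tau$ for large $j$. This is a contradiction.
\end{proof}

\begin{lem}\label{lowae}
For each $\eps>0$, $\mu$-almost every point has arbitrarily small $\eps$-low radii.
\end{lem}

\begin{proof}
Fix $h>0$, and let $F$ be the set of points with no $\eps$-low radius below $h$. Almost every $x\in F$ satisfies $\mu(F\cap Q_k(x))/\mu(Q_k(x))\to1$ as $k\to-\infty$. By Lemma \ref{JN}, almost every $x$ also lies in only finitely many $L$-active cubes, for each $L$.

Suppose that, for such an $x$ and some $\delta>0$, infinitely many of the cubes $Q_k(x)$, $k<0$, are $\delta$-dense. Lemma \ref{low}, with $\tau=\delta/2$, gives $\mu(F\cap Q_k(x))\leq\mu(Q_k(x))/2$ for all but finitely many of them, which is impossible. So $D(Q_k(x))\to0$. By Lemma \ref{balls} and \eqref{poisson}, $P(x,r)\to0$ for almost every $x\in F$. Together with \eqref{strict}, this forces $\mu(F)=0$.
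\end{proof}

\subsection{Valleys in a random lattice}
Let $\eta\in(0,1)$, and put $\theta=\eta/(16d\,a^{3d})$. For a cube $Q$, let
$$Q^\circ=\{y\in Q:\dist(y,\R^d\setminus Q)\geq\theta\ell(Q)\}.$$
We call $Q$ a \emph{valley} if $\mu(Q)>0$, $\mu(Q\setminus Q^\circ)\leq\eta\mu(Q)$, and $P(x,\ell(Q))\leq\eps$ for some $x\in Q$.

\begin{lem}\label{prob}
If $r$ is an $\eps$-low radius for $x$, then the cube of $\D_\omega$ of side $r$ containing $x$ is a valley with probability at least $3/4$. For almost every $\omega$, $\mu$-almost every point lies in arbitrarily small valleys of $\D_\omega$.
\end{lem}

\begin{proof}
Let $Q$ be the cube in question. A given point is within $\theta r$ of the boundary of its cube with probability at most $2d\theta$. Hence
$$\mathbb E\,\mu(Q\setminus Q^\circ)\leq2d\theta\,\mu(B(x,ar))\leq\frac\eta8\,\mu(B(x,r/a)).$$
Also $Q\supset B(x,r/a)$ with probability at least $31/32$. Chebyshev's inequality gives the first claim.

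If $x$ has arbitrarily small $\eps$-low radii, then it lies in arbitrarily small valleys with probability at least $3/4$. For every $k$, this event depends only on $(\omega_i)_{i<k}$. So it has probability one, by the zero-one law. Now apply Lemma \ref{lowae} and Fubini's theorem.
\end{proof}

\subsection{Almost orthogonality}
For a Borel set $F$, put
$$\E(F)=\int_F|T_\mu\chi_F|^2\,d\mu .$$
Since $\|T_\mu\|\leq1$, we have $\E(F)\leq\mu(F)$, and
\begin{equation}\label{delete}
|\E(F)-\E(F')|\leq4\sqrt{\mu(F)\,\mu(F\setminus F')}\qquad(F'\subset F).
\end{equation}

\begin{lem}\label{orth}
Suppose that $\eps$ is small enough in terms of $\eta$. Let $R$ be a cube or $\R^d$. Let $Q_1,\dots,Q_n\subset R$ be disjoint valleys with $\mu(R\setminus\bigcup_iQ_i)\leq\eta\mu(R)$. Define $\nu$ by spreading the mass $\mu(Q_i^\circ)$ uniformly over $Q_i^\circ$, for each $i$. Then $\nu$ is $C$-nice, and
$$\E(R)\geq\sum_i\E(Q_i)+\int|T\nu|^2d\nu-C\sqrt\eta\,\mu(R).$$
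\end{lem}

\begin{proof}
Write $A_i=Q_i^\circ$, $A=\bigcup_iA_i$, and $\ell_i=\ell(Q_i)$. Then $\mu(R\setminus A)\leq2\eta\mu(R)$. We have $P(y,\ell_i)\lesssim\eps$ on $Q_i$, so the density of $\nu$ on $A_i$ is $O(\eps\ell_i^{s-d})$. In a ball $B(z,r)$, the cubes with $\ell_i>r$ therefore carry $\nu$-mass $O(r^s)$. The other cubes carry at most $\mu(B(z,(1+\sqrt d)r))$. So $\nu$ is $C$-nice.

Let $x,x'\in A_i$ and $y,y'\in A_j$, with $j\neq i$. Since $\dist(A_i,A_j)\geq\theta\max(\ell_i,\ell_j)$,
\begin{equation}\label{two}
|K(x-y)-K(x'-y')|\leq\frac{C(\theta)\ell_i^\alpha}{(\ell_i+|x-y|)^{s+\alpha}}+\frac{C(\theta)\ell_j^\alpha}{(\ell_j+|x-y|)^{s+\alpha}} .
\end{equation}
The second term may be omitted if $y=y'$. Hence $\int_{A\setminus A_i}K(x-y)\,d\mu(y)$ is within $C(\theta)\eps$ of a constant vector $v_i$, for $x\in A_i$. So $T_\mu\chi_A$ is within $C(\theta)\eps$ of $T_\mu\chi_{A_i}+v_i$ on $A_i$. By antisymmetry, $T_\mu\chi_{A_i}$ has mean zero on $A_i$. Consequently,
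\begin{equation}\label{pyth}
\Bigl|\E(A)^{1/2}-\Bigl(\sum_i\E(A_i)+\sum_i|v_i|^2\mu(A_i)\Bigr)^{1/2}\Bigr|\leq C(\theta)\eps\,\mu(R)^{1/2}.
\end{equation}

Now put
$$m(x)=\sum_j\int_{A_j}\frac{\ell_j^\alpha\,d\mu(y)}{(\ell_j+|x-y|)^{s+\alpha}}.$$
We have $|T(\nu|_{A_i})|\lesssim\eps$. So \eqref{two} gives $|T\nu(x')-v_i|\leq C(\theta)(\eps+m(x))$ for all $x,x'\in A_i$. The kernel in the definition of $m$ is radially decreasing. Thus, for $\varphi\geq0$,
$$\int m\varphi\,d\mu\leq\sum_j\int_{A_j}P(y,\ell_j)\,M_\mu\varphi(y)\,d\mu(y)\lesssim\eps\,\mu(R)^{1/2}\|\varphi\|_{L^2(\mu)} .$$
It follows that $\|m\|_{L^2(\mu)}\lesssim\eps\mu(R)^{1/2}$, and
$$\|T\nu\|_{L^2(\nu)}\leq\Bigl(\sum_i|v_i|^2\mu(A_i)\Bigr)^{1/2}+C(\theta)\eps\,\mu(R)^{1/2}.$$
Choose $\eps$ with $C(\theta)\eps\leq\sqrt\eta$. Since $\E(A)\leq\mu(R)$, the last inequality and \eqref{pyth} give
$$\E(A)\geq\sum_i\E(A_i)+\int|T\nu|^2d\nu-C\sqrt\eta\,\mu(R).$$
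To finish, apply \eqref{delete} to $A\subset R$ and to each $A_i\subset Q_i$.
\end{proof}

\section{Counting dense cubes}\label{countsec}

Define
$$\N(\delta)=\sum_{Q\in\D:\,D(Q)>\delta}\mu(Q).$$

\begin{prop}\label{count}
For each $\delta>0$, we have $\N(\delta)\leq C(\delta)\mu(\R^d)$.
\end{prop}

\begin{proof}
Put $\delta'=a^{-s}\delta$. We shall choose $\eta$ in terms of $\delta$, and then $\eps$ as in Lemma \ref{orth}. Fix $\omega$ for which the second assertion of Lemma \ref{prob} holds. In Steps 1 and 2, all cubes belong to $\D_\omega$.

\emph{Step 1: one generation.} Let $R$ be a cube or $\R^d$. Let $\S(R)$ consist of the maximal valleys $Q$ such that $Q\subsetneq S\subset R$ for some $\delta'$-dense cube $S$. Maximal cubes exist because $\mu$ is finite. We claim that
\begin{equation}\label{gen}
\E(R)\geq\sum_{Q\in\S(R)}\bigl(\E(Q)+c_1\mu(Q)\bigr)-C\sqrt\eta\,\mu(R),
\end{equation}
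where $c_1\in(0,1)$ depends only on $\delta$ and $T$.

It is enough to treat a non-empty finite subfamily $\S'$ of $\S(R)$. Add to $\S'$ finitely many disjoint valleys, smaller than every cube of $\S'$, so that the whole family is disjoint and covers $R$ up to measure $\eta\mu(R)$. Let $\nu$ and $A$ be as in Lemma \ref{orth} and its proof, for this family.

Let $\S^*$ be the set of maximal $\delta'$-dense cubes in $R$ that contain a cube of $\S'$. No cube of our family strictly contains a cube $S\in\S^*$. Hence $\nu(S)=\mu(A\cap S)$. If $\mu(A\cap S)\geq\mu(S)/2$, then $D_\nu(z,2\sqrt d\,\ell(S))\geq c\delta'$ for all $z\in S$. The other cubes of $\S^*$ satisfy $\mu(A\cap S)<\mu(S\setminus A)$. So the cubes of the first kind have total $\nu$-measure at least
$$\sum_{S\in\S^*}\mu(S)-2\mu(R\setminus A)\geq\sum_{Q\in\S'}\mu(Q)-4\eta\mu(R).$$
Apply (2b) to the $1$-nice measure $\nu/C$. This gives
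$$\int|T\nu|^2d\nu\geq c_1\Bigl(\sum_{Q\in\S'}\mu(Q)-4\eta\mu(R)\Bigr),$$
and \eqref{gen} follows from Lemma \ref{orth}.

\emph{Step 2: all generations.} Choose $\eta$ so that $C\sqrt\eta\leq c_1/2$ in \eqref{gen}. Put $\S_0=\{\R^d\}$ and $\S_{j+1}=\bigcup_{R\in\S_j}\S(R)$, and let $m_j=\sum_{Q\in\S_j}\mu(Q)$. Sum \eqref{gen} over the first $J$ generations. The terms involving $\E$ telescope, and
$$c_1\sum_{j=1}^Jm_j\leq\mu(\R^d)+\frac{c_1}2\sum_{j=0}^{J-1}m_j .$$
Let $g_\omega(x)$ be the number of $j\geq1$ such that $x$ lies in a cube of $\S_j$. We have shown that
\begin{equation}\label{gomega}
\int g_\omega\,d\mu\leq C(\delta)\mu(\R^d).
\end{equation}

Suppose that $S_1\supsetneq V_1\supset S_2\supsetneq V_2\supset\dots\supset S_n\supsetneq V_n\ni x$, where the $S_i$ are $\delta'$-dense and the $V_i$ are valleys. By induction, $V_i$ lies in a cube of $\S_i$. So $g_\omega(x)\geq n$.

\emph{Step 3: averaging over lattices.} Take $L$ from Lemma \ref{low}, with $\tau=\delta/2$. Let $n(x)$ be the number of $\delta$-dense cubes $Q\in\D$ containing $x$ such that $x$ has an $\eps$-low radius in $[2^{-L}\ell(Q),\ell(Q)/2]$. By Lemmas \ref{low} and \ref{JN},
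$$\N(\delta)\leq2\int n\,d\mu+C(L)\mu(\R^d).$$

Fix $x$ and a cube $Q$ counted by $n(x)$, with low radius $r$. Let $S$ and $V$ be the cubes of $\D_\omega$ containing $x$, of sides $a\ell(Q)$ and $r$ respectively. With probability at least $1/2$, the cube $V$ is a valley and $S\supset Q$. In that case $S$ is $\delta'$-dense.

Keep only every $(L+b)$-th of the cubes $Q$ counted by $n(x)$. The corresponding pairs $S\supsetneq V$ are then nested as in Step 2. Therefore $\mathbb E\,g_\omega(x)\geq n(x)/(2(L+b))$, and \eqref{gomega} completes the proof.
\end{proof}

By Lemma \ref{balls} and homogeneity, every finite $\lambda$-good measure $\nu$ satisfies
\begin{equation}\label{ballcount}
\sum_{k\in\mathbb Z}\nu(\{x:D_\nu(x,2^k)>\kappa\lambda\})\leq C(\kappa)\,\nu(\R^d)\qquad(\kappa>0).
\end{equation}

\section{The power law}\label{powersec}

Proposition \ref{count} says nothing about the size of $C(\delta)$. We now use it at a single fixed level to prove a recursion. All implicit constants in this section are independent of $\delta$.

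\begin{prop}\label{rec}
For every $\delta>0$,
$$\N(\delta)\lesssim(1+\delta^{-2})\mu(\R^d)+\sum_{j\geq1}2^j\N(2^j\delta).$$
\end{prop}

\subsection{Quiet scales}
Put
$$V(y,r)=\frac1r\int_{B(y,r)}|y-z|^{1-s}\,d\mu(z)\lesssim\sum_{j\geq0}2^{-j}D(y,2^{-j}r).$$
Let $\lambda=C_1\delta$, where $C_1$ is a large constant. An integer $k$ is \emph{quiet} for $x\in\supp\mu$ if $P(x,2^k)\leq\lambda$ and the $\mu$-average of $V(\cdot,2^k)$ over $B(x,a2^k)$ is at most $\lambda$. Let $q(x)$ be the number of integers that are not quiet for $x$.

\begin{lem}\label{quiet}
$\int q\,d\mu\lesssim\sum_{j\geq1}2^j\N(2^j\delta)$.
\end{lem}

\begin{proof}
Let $u_k=(D(\cdot,2^k)-2\cdot3^d\delta)_+$. If $C_1$ is large, then
$$P(\cdot,2^k)\leq\frac\lambda2+C\sum_{j\geq0}2^{-\alpha j}u_{k+j},\qquad V(\cdot,2^k)\leq\frac\lambda2+C\sum_{j\geq0}2^{-j}u_{k-j}.$$
Averaging over balls of one fixed radius $r$ is a bounded operation in $L^1(\mu)$, because $\int_{B(y,r)}\mu(B(x,r))^{-1}d\mu(x)\leq C$ for every $y$. By Chebyshev's inequality and Lemma \ref{balls},
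$$\int q\,d\mu\lesssim\frac1\delta\sum_k\int u_k\,d\mu\lesssim\frac1\delta\sum_{Q\in\D}(D(Q)-2\delta)_+\,\mu(Q).$$
It remains to note that $(t-2\delta)_+\leq\sum_{j\geq1}2^j\delta\,\chi_{\{t>2^j\delta\}}$.
\end{proof}

Let $I$ be an interval of integers, all quiet for $x$. Call $I$ \emph{calm} for $x$ if the set $\{T_{2^k}\mu(x):k\in I\}$ has diameter at most $C_2\lambda$. Otherwise call $I$ a \emph{jump}. Let $J(x)$ be the largest number of disjoint jumps.

\begin{lem}\label{jumps}
If $C_2$ is large enough, then $\int J\,d\mu\lesssim\delta^{-2}\mu(\R^d)$.
\end{lem}

\begin{proof}
If $2^k$ is not doubling for $x$, then $D(x,2^{k+b})\geq2D(x,2^{k-b})$. If $k$ is quiet, then $D(x,2^j)\lesssim\lambda$ for $|j-k|\leq b+1$. So, along a run of consecutive quiet non-doubling scales, the densities have sum $O(\lambda)$. By \eqref{trunc}, $T_{2^k}\mu(x)$ varies by $O(\lambda)$ on such a run and the two adjacent scales. Hence every jump contains two doubling scales at which the values of $T_{2^k}\mu(x)$ differ by at least $(C_2-C)\lambda$.

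Let $r=2^k$ be quiet and doubling for $x$, and let $Q\in\D_\omega$ be the cube of side $r$ containing $x$. Put $f=T_\mu1$. By antisymmetry,
$$\Bigl|\int_Q(f-T_r\mu)\,d\mu\Bigr|\leq2\int_Q\int_{B(y,r)\setminus Q}\frac{d\mu(z)\,d\mu(y)}{|y-z|^s}.$$
The grid separates $y$ from $z$ with probability $O(|y-z|/r)$. So the expectation of the right side is at most
$$C\int_{B(x,ar)}V(y,r)\,d\mu(y)\lesssim\lambda\,\mu(B(x,r/a)).$$
Also, $T_r\mu=T_r\mu(x)+O(\lambda)$ on $Q$. Thus, with probability at least $3/4$, the $\mu$-average $f_k(x)$ of $f$ over $Q$ is within $C\lambda$ of $T_r\mu(x)$.

Take $C_2$ large. Then, with probability at least $1/2$, a given jump contains two scales $k,k'$ with $|f_k(x)-f_{k'}(x)|>2\lambda$. Let $J_\omega(x)$ be the largest number of disjoint intervals that contain such a pair. We have shown that $J(x)\leq2\,\mathbb E\,J_\omega(x)$.

For fixed $\omega$, the functions $f_k$ form a martingale as $k$ decreases. On a finite range of scales, stop it each time it has moved by more than $\lambda$ since the previous stop. Every interval counted by $J_\omega$ contains a stop. The stopped increments are orthogonal, so
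$$\lambda^2\int J_\omega\,d\mu\leq\|f\|^2_{L^2(\mu)}\leq\mu(\R^d).$$
Averaging over $\omega$ proves the lemma.
\end{proof}

\subsection{Calm intervals contain few dense cubes}
Fix $N\in\mathbb N$. Call $k$ \emph{persistent} for $x$ if there is $k'<k$ such that $[k',k]$ is calm for $x$ and $Q_j(x)$ is $\delta$-dense for at least $N$ integers $j\in(k',k]$.

\begin{lem}\label{persist}
There is $N$, depending only on $T$, with the following property. If $Q\in\D$ is $\delta$-dense and $\ell(Q)=2^k$, then the set $E$ of points of $Q$ for which $k$ is persistent satisfies $\mu(E)\leq\mu(Q)/2$.
\end{lem}

\begin{proof}
We may assume that $E\ne\varnothing$. For $x\in E$, let $\rho(x)=2^{k'}$, with $k'$ as in the definition. Put $\mu'=\mu|_{3Q}$. Since $k$ is quiet for a point of $Q$,
$$\mu'(\R^d)\lesssim\lambda2^{ks}\lesssim\mu(Q).$$

We check that $\mu'$, $E$ and $\rho$ satisfy the hypotheses of Lemma \ref{reg}, with $C\lambda$ in place of $\lambda$. For $\rho(x)<r<R\leq2^k$, the quantities involved are the same for $\mu'$ as for $\mu$. They are $O(\lambda)$ because $[k',k]$ is calm. For $r\geq2^k$, the bound on the total mass gives $D_{\mu'}(x,r)+|T_r\mu'(x)|\lesssim\lambda$. These two ranges together cover all cases. So the regularization $\nu$ of $\mu'$ is $C\lambda$-good, and $\nu(\R^d)\lesssim\mu(Q)$.

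Let $x\in E$, and let $Q_j(x)$ be $\delta$-dense, with $k'<j\leq k$. Then $\Phi\leq2\sqrt d\,2^j$ on $Q_j(x)$. Hence every $x'\in\supp\sigma_x$ satisfies
$$\nu(B(x',a2^j))\geq\mu(Q_j(x))>\delta2^{js}.$$
So, on a set of $\nu$-measure at least $\mu(E)$, the density of $\nu$ exceeds $a^{-s}\lambda/C_1$ at $N$ or more dyadic radii. We may now apply \eqref{ballcount} with a value of $\kappa$ that depends only on $T$. This gives $N\mu(E)\lesssim\mu(Q)$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{rec}]
Fix $x\in\supp\mu$. Starting from the largest $k$ for which $Q_k(x)$ is $\delta$-dense, and moving downward, split the integers greedily into non-quiet singletons and maximal calm intervals.

A finite calm interval ends either because the next integer is not quiet, or because adding that integer produces a jump. Each of these jumps meets at most the preceding one and the following one. So there are at most $1+2q(x)+2J(x)$ parts in all. In each part, every $k$ for which $Q_k(x)$ is $\delta$-dense is persistent, except possibly for the lowest $N$ of them.

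Integrate over $x$, and use Lemma \ref{persist}. This gives
$$\N(\delta)\leq\frac12\N(\delta)+N\int(1+2q+2J)\,d\mu .$$
By Proposition \ref{count}, $\N(\delta)$ is finite. Lemmas \ref{quiet} and \ref{jumps} complete the proof.
\end{proof}

\subsection{The proofs of Theorem \ref{main} and Corollary \ref{cover}}
Since $\mu$ is $1$-nice, $\N(\delta)=0$ for $\delta\geq d^{s/2}$. Let $C$ be the constant in Proposition \ref{rec}, and choose $p\geq3$ with $C\sum_{j\geq1}2^{j(2-p)}\leq1/2$. For $\delta_0>0$, the quantity $M=\sup_{\delta\geq\delta_0}\delta^{p-1}\N(\delta)$ is finite. Proposition \ref{rec} gives $M\leq C'\mu(\R^d)+M/2$, with $C'$ independent of $\delta_0$. Hence $\N(\delta)\lesssim\delta^{1-p}\mu(\R^d)$ for all $\delta>0$, and
\begin{equation}\label{dyadic}
\sum_{Q\in\D}D(Q)^p\mu(Q)=p\int_0^{d^{s/2}}\delta^{p-1}\N(\delta)\,d\delta\lesssim\mu(\R^d).
\end{equation}
Now $\mathbb W_p(\mu)(x)\lesssim\sum_kD(x,2^k)^p$. So Lemma \ref{balls} gives (3) for $\Lambda=1$, and the general case follows by homogeneity. Together with Section \ref{gluesec}, this proves Theorem \ref{main}.

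Suppose finally that $\supp\mu$ meets $n_k$ dyadic cubes of side $2^{-k}$. By H\"older's inequality, these cubes contribute at least $(2^{ks}/n_k)^p\mu(\R^d)^{p+1}$ to \eqref{dyadic}. If $n_k=O(2^{ks}k^{1/p})$ and $\mu\neq0$, the sum diverges. This proves Corollary \ref{cover}, with $\gamma=1/p$. \qed

\section{Higher order Riesz transforms}

The measure used below is a classical one: fractional integrals of suitable powers of $1-|x|^2$ are polynomials in the unit ball (see, for instance, \cite{Dyd}). We give a direct computation that applies to a general kernel.

\begin{proof}[Proof of Theorem \ref{higher}]
Let $j=\lceil(d-1-s)/2\rceil\geq0$ and $\beta=j-(d-1-s)/2$. Then $\beta\in(0,1)$ and $2j+1<d-s+2$. Let $\nu$ have density $(1-|y|^2)_+^\beta$.

Fix $|x|<1$. For a unit vector $e$, write $1-|x-te|^2=(A-t)(t+B)$, where $A,B>0$. Thus $A-B=2x\cdot e$ and $AB=1-|x|^2$. Polar coordinates and the oddness of $K$ give
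$$T\nu(x)=\frac12\int_{\mathbb S^{d-1}}K(e)I(e)\,de,$$
where
$$I(e)=\int_{-B}^A\operatorname{sgn}(t)\,|t|^{2j-2\beta}\bigl((A-t)(t+B)\bigr)^\beta dt.$$
The function $g(u)=((1-Au)(1+Bu))^\beta$, with $g(0)=1$, is analytic outside the rays $[1/A,\infty)$ and $(-\infty,-1/B]$. The substitution $u=1/t$ gives
$$I(e)=\Bigl(\int_{1/A}^\infty-\int_{-\infty}^{-1/B}\Bigr)\frac{|g(u)|}{u^{2j+2}}\,du .$$
The jump of $g$ across the first ray is $-2i\sin(\pi\beta)|g|$, and across the second it is $2i\sin(\pi\beta)|g|$. At infinity, $g(u)u^{-2j-2}=O(|u|^{s-d-1})$. By Cauchy's formula, $I(e)$ is therefore $-\pi/\sin(\pi\beta)$ times the coefficient of $u^{2j+1}$ in the Taylor series of
$$g(u)=\bigl(1-2(x\cdot e)u-(1-|x|^2)u^2\bigr)^\beta .$$
This coefficient is a polynomial in $e$ of degree at most $2j+1$. Hence $T\nu=0$ in the unit ball. A small multiple of $\nu$ is $1$-nice and violates (2b) for small $\delta$. By Proposition \ref{glue}, ($\dagger$) fails.
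\end{proof}

\appendix
\section{The Cotlar inequality and regularization}

\begin{proof}[Proof of Lemma \ref{cotlar}]
Fix $x\in\supp\nu$ and $r>0$. Let $R=2^jr$, where $j\geq0$ is the least integer with $\nu(B(x,2R))\leq2^{s+1}\nu(B(x,R))$. It exists because $\nu$ is finite. The densities $D_\nu(x,2^ir)$, $0\leq i\leq j$, at least double at each step. So $|T_r\nu(x)-T_R\nu(x)|\lesssim1$, by \eqref{trunc}.

Choose $\varphi$ with $\chi_{B(x,R)}\leq\varphi\leq\chi_{B(x,2R)}$ and $\|\varphi\|_{\Lip}\leq1/R$. By antisymmetry and niceness,
$$\Bigl|\int\varphi\,(T\nu-T_R\nu)\,d\nu\Bigr|\lesssim\frac1R\int_{B(x,2R)}\int_{B(y,R)}\frac{d\nu(z)\,d\nu(y)}{|y-z|^{s-1}}\lesssim\nu(B(x,2R)).$$
Also $T_R\nu=T_R\nu(x)+O(1)$ on $B(x,2R)$. Dividing by $\int\varphi\,d\nu$ gives $|T_R\nu(x)|\leq C+CM_\nu(T\nu)(x)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{reg}]
The function $\Phi$ is $1$-Lipschitz. If $\Phi(z)<r<R$, there is $x\in E$ with $\rho(x)+|z-x|<r$. Comparison with $x$ gives
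\begin{equation}\label{everywhere}
D_\mu(z,r)+|T_r\mu(z)-T_R\mu(z)|\lesssim\lambda .
\end{equation}
If $y'\in\supp\sigma_y$, then $|y-y'|\leq(\Phi(z)+|y-z|)/4$ for every $z$. Hence
\begin{equation}\label{move}
|y-z|\leq\frac{4|y'-z|+\Phi(z)}3 .
\end{equation}

If $r>\Phi(z)/8$, then \eqref{move} and \eqref{everywhere} give $\nu(B(z,r))\leq\mu(B(z,9r))\lesssim\lambda r^s$. If $r\leq\Phi(z)/8$, then only points $y$ with $|y-z|\leq\Phi(z)/2$ contribute to $\nu(B(z,r))$, and these have $\Phi(y)\geq\Phi(z)/2$. So $\nu$ has density $O(\lambda\Phi(z)^{s-d})$ on $B(z,r)$. It follows that $\nu$ is $C\lambda$-nice, and that
\begin{equation}\label{below}
|T_r\nu(z)-T_{r'}\nu(z)|\lesssim\lambda\qquad(0<r<r'\leq2\Phi(z)).
\end{equation}

Now fix $B=B(z_0,R)$, $\eps<R$, and $z\in B$. Put $t=\max(\eps,2\Phi(z))$. If $t\geq R$, then $|T_\eps\nu(z)-T_R\nu(z)|\lesssim\lambda$ by \eqref{below}. Suppose that $t<R$, and let $k=K_t-K_R$. By \eqref{below} and \eqref{everywhere},
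$$|T_\eps\nu(z)-T_R\nu(z)|\lesssim\lambda+\iint|k(z-y')-k(z-y)|\,d\sigma_y(y')\,d\mu(y).$$
By \eqref{move}, the integrand vanishes unless $|y-z|<2R$. In that case $y$ belongs to $Y=\{y\in B(z_0,3R):\Phi(y)\leq3R\}$. Since $\Phi(y)\leq t+|y-z|$, the estimate \eqref{holder} bounds the integrand by
$$\frac{C\,\Phi(y)^\alpha}{(\Phi(y)+|z-y|)^{s+\alpha}},$$
which we interpret as zero if $\Phi(y)=0$. The integral of this expression against $d\nu(z)$ is $O(\lambda)$, because $\nu$ is $C\lambda$-nice. Finally, $\supp\sigma_y\subset B(z_0,4R)$ for $y\in Y$, so $\mu(Y)\leq\nu(B(z_0,4R))$. Therefore
$$\int_B|T_\eps\nu-T_R\nu|\,d\nu\lesssim\lambda\,\nu(B(z_0,4R)),$$
and Theorem \ref{T1} applies.
\end{proof}

\end{document}
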